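\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\STF}{\operatorname{STF}}

\begin{document}

\title{Long-term evolution and leading order gravitational wave phase
of triaxial Riemann-S binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inspiral of two polytropic ellipsoids under leading order radiation
reaction is solved without assuming axial symmetry or quasi-static stars.
For secularly stable stars with no common oscillation frequency it is
proved that a wide binary, of any eccentricity below one, approaches the
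Darwin-Riemann sequence and follows it as long as that sequence is stable.
In any band before the instability the wave phase, which is of order $c^5$,
equals an explicit quadrature up to an error of order $c^{-5}$. No expansion
in the tidal deformation is involved. For irrotational stars the quadrature
is evaluated in closed form, for any mass ratio and polytropic index $n<3$,
through five-mode coupling, i.e.\ through formal 14th post-Newtonian order.
\end{abstract}

\section{Introduction}

Gravitational waves from neutron star binaries carry information on dense
matter, mostly in their phase. The phase builds up over a very large number
of orbits, so a model of the tides is useful only if its long-term
behaviour is under control.

Large deformations can be described by the affine model \cite{CL}, in which
each star remains an ellipsoid. Kochanek \cite{Koch} and Lai, Rasio and
Shapiro \cite{LRS} constructed binary equilibria of fixed circulation and
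obtained the inspiral from energy balance. Lai and Shapiro \cite{LS}
integrated the dynamical equations with a quasi-static reaction force.
Hansen \cite{Hansen} removed the quasi-static approximation for the orbit
but kept it for the stars. For axially symmetric stars she followed several
hundred orbits numerically and found a phase shift depending on the
polytropic index $n$.

Later work expands in the tidal field. The linear tide enters the phase at
5th post-Newtonian (pN) order \cite{FH}. Three-mode coupling enters at 8pN
\cite{Yu23,PP}, the order reached by the closed-form phase of \cite{Val}.
Yu et al.\ \cite{Yu26} obtained the four-mode couplings, and Guo and Pan
\cite{GP} compared a four-mode model with hydrodynamical simulations. They
found that the expansion loses control late in the inspiral. Eccentric
orbits and post-adiabatic effects have been treated by formal multiple-scale
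methods, for point masses \cite{DGI,Cha} and for linear tides \cite{Henry}.
We know of no proof that a tidally deformed binary follows the energy
balance phase, and of no bound on the error.

In this paper we supply both, for the triaxial model of \cite{LS,Hansen}
with the complete leading order reaction force. The binary may start
arbitrarily far apart, with a large eccentricity and with spinning,
oscillating stars, and the bound holds to all orders in the tidal
deformation. We then carry the closed-form Newtonian tidal phase to 14pN.
This requires the five-mode couplings, which to our knowledge have not been
given before. Two of our tools are borrowed. Adding small terms to an energy
to make its decay visible is familiar from hypocoercivity \cite{Vil}, and
time reversal plays a similar role in two-timescale theory \cite{HF}.

Section 2 sets up the Newtonian dynamics. Section 3 adds radiation reaction
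and derives the long-term estimates. The waveforms are given in section 4,
and section 5 discusses the role of $n$ and the limits of the result.

\section{The Newtonian dynamics of triaxial binaries}

\subsection{Lagrangian formalism}

Let star $M$ be a polytrope of index $0<n<3$ whose spherical equilibrium has
radius $R_0$. With the usual structure constant $\kappa_n$ we put
\begin{align*}
 I_0=\frac{\kappa_nMR_0^2}{5},\qquad W_0=\frac{3GM^2}{(5-n)R_0}.
\end{align*}
Primes refer to the companion, $\M=M+M'$ and $\mu=MM'/\M$. The sign $\sum$
adds the same expression with the two stars exchanged. We use units
$G=\M=R_0=1$.

Principal axes and angles are singular coordinates at $a_1=a_2$, so we use a
matrix instead \cite{Dyson}. The fluid element at $\boldsymbol\xi$ in the
spherical star is moved to $B\boldsymbol\xi/\sqrt{I_0}$. Here $B$ consists of
a $2\times2$ block of positive determinant and an entry $B_{33}>0$. The
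tensor $I=BB^T=\int\rho\,\mathbf x\mathbf x^TdV$ has eigenvalues $I_0x_i$,
with $x_i=a_i^2/R_0^2$. The potential energy of \cite{LS,Hansen} is
\begin{align}
\label{V}
 V&=-\frac{\mu}{r}+\sum\Bigl[W_0\,v-\frac{3M'}{2r^5}\,
   \mathbf r\cdot\STF(I)\,\mathbf r\Bigr],\qquad
 v=\frac n3(x_1x_2x_3)^{-1/(2n)}-R_F,\\
 R_F&=\frac12\int_0^\infty\frac{ds}{\sqrt{(x_1+s)(x_2+s)(x_3+s)}}.\nonumber
\end{align}
In terms of the $3\times7$ matrix $X=(\sqrt\mu\,\mathbf r,B,B')$, the
Lagrangian and the total quadrupole tensor are
\begin{align}
 L=\tfrac12|\dot X|^2-V(X),\qquad Q=\STF(XX^T).
\end{align}

\subsection{Hamiltonian formalism}

Let $P$ be conjugate to $X$, let $H=\frac12|P|^2+V$, and let
$Df=\{f,H\}$ be the Newtonian time derivative. Denote by $\sK$ the generator
of rotations about the third axis. The spin $S$ generates
$B\to e^{\theta\sK}B$ and the circulation $\C$ generates
$B\to Be^{\theta\sK}$. They coincide when $a_1=a_2$. The circulations and
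the total angular momentum $J$ are conserved by $D$.

We fix $\C,\C'$ and eliminate the conjugate angles. The state of a star is
then given by $I$ and $DI$. Its energy is a positive definite quadratic form
in $DI$ plus the function $W_0v+\C^2/[2(I_{11}+I_{22})]$. We assume:

\medskip\noindent
(A1) \emph{For each star this function has a nondegenerate local minimum at
an axially symmetric tensor $I_M$.}

\medskip\noindent
This expresses secular stability of the Maclaurin spheroid. By Appendix C it
holds for $\C=0$, and hence for an interval of circulations of either sign.

Let $y$ collect the components of $I-I_M$ and $DI$ of both stars, in the
frame corotating with the orbital angle $\phi$. In this frame the three sets
$(\phi,J)$, $(r,p_r)$ and $y$ Poisson commute with one another. Up to a
constant,
\begin{align}
\label{H}
 H=\frac{p_r^2}{2\mu}+\frac{(J-S-S')^2}{2\mu r^2}-\frac\mu r
   +h(y)+\frac{T(y)}{r^3}.
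\end{align}
The function $T$ is affine, and the oscillation energy $h$ has a
nondegenerate minimum $h(0)=0$.

A star with $\C=0$ can pulsate radially without radiating. We therefore
split $y=(q,b)$. The part $b$ contains the traces of $I-I_M$ and $DI$ for
every star with $\C=0$, and $q$ contains all other components. For isolated
stars the set $q=0$ is invariant and the stellar quadrupoles are constant on
it. Its points are fixed by rotations, so $S+S'-\C-\C'$ vanishes there to
second order. The linearized equations of the isolated stars are
$\dot q=Aq$, $\dot b=A_bb$. By (A1) both matrices are diagonalizable, with
nonzero imaginary eigenvalues. Our second assumption is generic:

\medskip\noindent
(A2) \emph{No frequency of $A$ is shared by the two stars.}

\medskip
For wide binaries we introduce $u$ and $w=(w_1,w_2)$ by
\begin{align}
 u=\frac{\mu}{J-\C-\C'},\qquad \frac1r=u^2(1+w_1),\qquad p_r=\mu uw_2 .
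\end{align}
On a Kepler ellipse $u^{-2}$ is the semi-latus rectum and $|w|$ the
eccentricity. We write $\cO(u^kq^l)$ for $u^k$ times an $l$-linear form in
$q$ whose coefficients are smooth in $(u,w,y)$, including at $u=0$. Symbols
such as $\cO(yq)$ have the analogous meaning. Since
$\{w_1,w_2\}=-u(1+w_1)^2/\mu$, Eq.~(\ref{H}) gives
\begin{align}
\label{Hwide}
 H&=\tfrac12\mu u^2(|w|^2-1)+h(y)+\cO(u^3q^2)+\cO(u^6),\\
\label{flow}
 Dw&=u^3\bigl[(1+w_1)^2\sK w+\cO(uq^2)+\cO(u^4)\bigr],\qquad
 Dy=\{y,h\}+\cO(u^3q)+\cO(u^6),
\end{align}
where $\sK w=(-w_2,w_1)$ and $\{q,h\}=Aq+\cO(yq)$.

Finally, let $\Theta$ reverse all momenta and reflect the second axis, both
in space and in $\boldsymbol\xi$. It preserves $H,J,\C,\C'$, reverses Poisson
brackets, and acts on the components of $w$ and $y$ by sign changes. The
words even and odd will refer to $\Theta$. The operator $D$ reverses parity.

\subsection{The equilibrium sequence}

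Apply the implicit function theorem to $u^{-2}\pa_wH=0$, $\pa_yH=0$. For
small $u$ it yields a nondegenerate minimum of $H$ at fixed $J$, analytic in
$u$, with $w_e=O(u^4)$ and $y_e=O(u^6)$. Let $E(J)$ be its energy. Its
angular velocity is $\om=dE/dJ=u^3+O(u^7)$. We continue this Darwin-Riemann
sequence to the largest interval $J_*<J<\infty$ on which it remains a
nondegenerate local minimum with $\om>0$. By local uniqueness all its points
are fixed by $\Theta$, so $p_r=I_{12}=I_{12}'=0$.

At a critical point of $H-\om J$ with fixed circulations the velocities are
$\dot{\mathbf r}=\om\sK\mathbf r$ and $\dot B=\om\sK B+\dot\theta B\sK$, where
$\C=(I_{11}+I_{22})\dot\theta+2\om\sqrt{I_{11}I_{22}}$. Hence
$F(\om)=E-\om J$ is the stationary value, with respect to $r$ and the six
axes, of
\begin{align}
\label{F}
 V-\frac{\mu r^2\om^2}{2}+\sum
 \frac{\C^2-4\om\,\C\sqrt{I_{11}I_{22}}-\om^2(I_{11}-I_{22})^2}
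      {2(I_{11}+I_{22})}.
\end{align}
Turning star $M$ through an angle $\vartheta$ changes $H$ by
$\frac32M'r^{-3}(I_{11}-I_{22})\sin^2\vartheta$. At a minimum this cannot be
negative, so along the whole sequence
\begin{align}
\label{Q}
 \Q:=\mu r^2+\sum(I_{11}-I_{22})>0 .
\end{align}

We measure the distance from the sequence by the excess energy
$\Delta=H-E(J)$. Put $\delta w=w-w_e$ and $\delta y=y-y_e$. For small $u$ and
$y$, Taylor expansion of Eq.~(\ref{Hwide}) about the equilibrium gives
\begin{align}
\label{Delta}
 \Delta=\tfrac12\mu u^2|\delta w|^2\,[1+O(u)]+\Delta_s,\qquad
 k|\delta y|^2\le\Delta_s\le K|\delta y|^2 .
\end{align}
Here and below $k$ and $K$ are positive constants which may change from line
to line. They depend neither on the speed of light nor on the initial
separation.

\section{Leading order radiation reaction}

\subsection{Equations of motion and balance equations}

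Put $\eps=G/5c^5$, which in our units is $\frac15(G\M/R_0c^2)^{5/2}$. The
derivatives of the quadrupole tensor are, without approximation,
\begin{align}
\label{Neta}
 N=D^2Q=2\STF(PP^T-XV_X^T),\qquad
 \eta=D^3Q=-2\STF\bigl(3PV_X^T+X(V_{XX}P)^T\bigr).
\end{align}
We use the reaction Hamiltonian $\eps\,\eta(t)\cdot N$ of the ADM gauge
\cite{Sch,Hansen2}, where the dot is the full contraction and $\eta$ is
inserted after differentiation. Thus
\begin{align}
\label{eom}
 \dot f=Df+\eps Yf,\qquad Yf=\eta\cdot\{f,N\},
\end{align}
or explicitly
\begin{align*}
 \dot X=P+4\eps\,\eta P,\qquad
 \dot P=-V_X+2\eps\bigl[\eta V_X+V_{XX}(\eta X)\bigr].
\end{align*}
To compare with the Burke-Thorne force used in \cite{LS,Hansen}, let
$Y_{ij}f=D^iQ\cdot\{f,D^jQ\}$. That force is $\eps Y_{50}$, ours is
$\eps Y_{32}$, and $Y_{50}-Y_{32}=[D,Y_{40}-Y_{31}]$. The two systems
therefore agree to first order in $\eps$ after a change of variables.

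The tensor $N$ is invariant under $B\to Be^{\theta\sK}$, so the circulations
remain constant, as expected \cite{Miller}. With $\sR N=\sK N-N\sK$ we
obtain the exact balance equations
\begin{align}
\label{bal}
 \dot H=-\eps|\eta|^2,\qquad \dot J=-\eps j,\qquad \dot\Delta=\eps\Phi,
 \qquad j=\eta\cdot\sR N,\qquad \Phi=\om j-|\eta|^2,
\end{align}
where $\om$ always means the function $\om(J)$ of section 2.3. On the
sequence $N=\om^2\sR^2Q$ and $\eta=\om\sR N$, so that
\begin{align}
\label{je}
 \Phi=0,\qquad j=j_e(J):=32\,\om^5\Q^2>0 .
\end{align}
Under $\Theta$ the tensor $N$ is reflected, while $\eta$ is reflected and
changes sign. Hence $j$ and $\Phi$ are even and $Y$ preserves parity. Odd
functions vanish on the sequence.

\subsection{Wide binaries}

Fix $0<e_0<e_1<1$. We work in the region $0<u\le u_0$, $|w|\le e_1$,
$|y|\le y_0$, and take $u_0$, $y_0$ and $\eps$ small. The initial state is
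required to lie in this region and to satisfy
\begin{align}
\label{init}
 |w|^2+\frac{2h(y)}{\mu u^2}\le e_0^2 .
\end{align}
The oscillation energy may thus be comparable to the orbital binding energy.

The function $\Phi$ has no sign, and the duration of the inspiral is
unbounded as the initial separation grows. We shall correct $\Delta$ so that
it can hardly increase at all.

\subsubsection*{Removing the oscillating terms}

In corotating components Eqs.~(\ref{Neta}) read
\begin{align*}
 N=N_s(y)+u^2N_o(w)+\cO(u^3q^2)+\cO(u^6),\qquad
 \eta=\eta_s(y)+u^5\eta_o(w)+\cO(u^6).
\end{align*}
The index $o$ marks the Keplerian expressions. The index $s$ marks those of
the isolated stars, for which $N_s=\cO(q)$ and $\eta_s=\{N_s,h\}=\cO(q)$. We
call a function \emph{negligible} if it has the form
\begin{align*}
 \cO(u^{11})+\cO(u^6q)+\cO(uq^2)+\cO(yq^2),
\end{align*}
and write $\simeq$ for equality up to such functions. Let $\eta_1q$ be the
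linear part of $\eta_s$, and let $j_o=\eta_o\cdot\sR N_o$. Then
\begin{align}
\label{jexp}
 u^3j&\simeq u^{10}j_o+u^5\eta_s\cdot\sR N_o,\\
\label{Phiexp}
 \Phi&\simeq-u^{10}\bigl(|\eta_o|^2-j_o\bigr)
   -u^5\eta_s\cdot(2\eta_o-\sR N_o)-|\eta_1q|^2 .
\end{align}

Appendix A provides a quadratic form $\chi_s(q)$ with
$Aq\cdot\nabla\chi_s=|\eta_1q|^2-g_s(q)$, where $g_s$ is positive definite.
Appendix B provides smooth functions $\chi_o(w)$ and $g_o(w)>0$ with
\begin{align}
\label{hom}
 (1+w_1)^2\,\sK w\cdot\nabla\chi_o=|\eta_o|^2-j_o-g_o|w|^2 .
\end{align}
Put $\chi_1=u^7\chi_o+u^5N_s\cdot(2\eta_o-\sR N_o)+\chi_s$. By
Eqs.~(\ref{flow}) and (\ref{Phiexp}),
\begin{align}
 \Phi+D\chi_1=-u^{10}g_o|\delta w|^2-g_s(\delta q)+\cR_1
\end{align}
with $\cR_1$ negligible. We have replaced $w,q$ by $\delta w,\delta q$, which
changes only negligible terms. All the other terms vanish at equilibrium,
hence so does $\cR_1$.

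Next we remove the gradient of $\cR_1$ at equilibrium. In the variables
$\xi=(\delta w,u^{-5}\delta q,\delta b)$ this gradient is $O(u^{11})$, and
the linearization of Eqs.~(\ref{flow}) has the matrix
\begin{align*}
 \cA=\operatorname{diag}(u^3,1,1)\,
     \bigl[\operatorname{diag}(\sK,A,A_b)+O(u)\bigr].
\end{align*}
The bracket is invertible for small $u$. Therefore
\begin{align*}
 \chi_2:=-(\nabla_\xi\cR_1)_e\,\cA^{-1}\xi
  =O(u^8)\,\delta w+O(u^6)\,\delta q+O(u^{11})\,\delta b,
\end{align*}
with coefficients smooth in $u$, and $D\chi_2$ is negligible. So
$\cR=\cR_1+D\chi_2$ is negligible and vanishes with its gradient at
equilibrium. Expansion in $\delta q$ gives
\begin{align*}
 \cR=u^{11}f_0(u,w,b)+u^6f_1(u,w,b)\,\delta q
     +O\bigl((u+|y|)|\delta q|^2\bigr),
\end{align*}
where the smooth functions $f_0$ and $f_1$ vanish at $(w_e,b_e)$ to second
and first order, respectively. With
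\begin{align*}
 \cD=u^{10}|\delta w|^2+|\delta q|^2
\end{align*}
it follows that $|\cR|\le K(u+|y|)\cD+Ku^{11}|\delta b|^2$. Thus
$\chi=\chi_1+\chi_2$ satisfies
\begin{align}
\label{key}
 \Phi+D\chi\le-k\cD+Ku^{11}|\delta b|^2 .
\end{align}
Both $\Phi$ and the right-hand side are even. Taking the even part of the
inequality, we may therefore replace $\chi$ by its odd part.

\subsubsection*{The corrected excess energy}

Define $\cL=\Delta+\eps\chi$. The function
$\chi=\cO(u^7)+\cO(u^5q)+\cO(q^2)$ vanishes at equilibrium. By
Eq.~(\ref{Delta}), $|\chi|\le K(u^5\sqrt\Delta+\Delta)$, and so
\begin{align}
\label{equiv}
 |\cL-\Delta|\le K(\eps+u)\Delta+K\eps^2u^9 .
\end{align}
The brackets of $u,w,y$ with $N$ are smooth, and $\eta=\cO(u^5)+\cO(q)$.
Hence $Y\chi=\cO(u^{10})+\cO(u^5q)+\cO(q^2)$. Being odd, it also vanishes at
equilibrium, which gives
\begin{align*}
 |Y\chi|\le K\bigl(u^5\sqrt\cD+\cD+u^{10}|\delta b|\bigr).
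\end{align*}
We insert this and (\ref{key}) into $\dot\cL=\eps(\Phi+D\chi)+\eps^2Y\chi$.
By Eqs.~(\ref{Delta}) and (\ref{equiv}), $\eps^2+\cL$ is positive and
$\eps^2+|\delta b|^2\le K(\eps^2+\cL)$. Young's inequality then yields
\begin{align}
\label{Ldot}
 \dot\cL\le-k\eps\cD+K\eps u^{10}(\eps^2+\cL).
\end{align}

We also need a measure of the progress of the inspiral. By Eq.~(\ref{bal}),
$d(u^2)/dt=2\eps u^3j/\mu$. The mixed term of Eq.~(\ref{jexp}) is removed by
passing to
\begin{align*}
 U=u^2-\frac{2\eps}{\mu}\,u^5N_s\cdot\sR N_o=u^2[1+O(\eps u^3)].
\end{align*}
Indeed $\dot U/\eps\simeq2u^{10}j_o/\mu+\eps[\cO(u^{10})+\cO(u^5q)]$. Since
$j_o\ge k$ by Appendix B,
\begin{align}
\label{Udot}
 \dot U\ge k\eps u^{10}-K\eps(u+|y|+\eps)\cD .
\end{align}

\subsubsection*{Conclusion of the wide stage}

Choose $\theta$ with $\mu e_0^2/2<\theta<\mu e_1^2/2$. By (\ref{Hwide}),
(\ref{init}) and (\ref{equiv}), initially $\cL<\theta U$. As long as
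$\cL\le\theta U$, Eqs.~(\ref{Delta}) and (\ref{equiv}) give $|w|<e_1$ and
$|y|\le Ku<y_0$. The solution can then leave our region only through $u=u_0$
or $u\to0$. Moreover (\ref{Ldot}) and (\ref{Udot}) give
\begin{align*}
 \frac{d}{dt}(\theta'U-\cL)\ge k\eps u^{10}
 \qquad\text{for }\theta'=\theta\text{ and }\theta'=2\theta .
\end{align*}
The first choice shows that $\cL<\theta U$ persists. For the second,
$2\theta U-\cL$ lies between $ku^2$ and $Ku^2$. Hence $u$ stays away from
zero and reaches $u_0$ in finite time.

Finally, (\ref{Ldot}) and (\ref{Udot}) show that $(\eps^2+\cL)e^{-K_1U}$ does
not increase. To see this, choose $K_1$ so large that the $u^{10}$ term of
(\ref{Udot}) outweighs that of (\ref{Ldot}). The remaining term carries a
small factor and is absorbed by $-k\eps\cD$. If $\Delta_{in}$ is the initial
excess energy, we conclude that
\begin{align}
\label{wide}
 \Delta\le K(\eps^2+\Delta_{in})\quad\text{at }u=u_0,\qquad
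 \Delta_{in}\le\mu u_{in}^2 .
\end{align}

\subsection{Close binaries}

Let $J_*<J_1<J_2$, and fix $u_0$ so small that $J(u_0)>J_2$. We now work on a
compact subinterval of $(J_*,\infty)$ with $J_1$ and $J(u_0)$ in its
interior. The tides need not be weak there, and (A2) is not used.

Put $\zeta=(r,p_r,y)$ and $\delta=\zeta-\zeta_e(J)$. In a thin tube about the
sequence, $k|\delta|^2\le\Delta\le K|\delta|^2$ and $j\ge k$. So $J$
decreases, and the tube is left within a time $K/\eps$. The linearization
$\cA(J)$ of $D\zeta$ is the product of the Poisson matrix and the Hessian of
$H$, and is invertible. It anticommutes with $\Theta$.

The function $\chi=-\Phi_\zeta\cA^{-1}\delta$, with the gradient taken at
equilibrium, is odd. It satisfies $\Phi+D\chi=O(|\delta|^2)$ and
$Y\chi=O(|\delta|)$. For large $K_0$ the quantity $K_0\eps^2+\Delta+\eps\chi$
is comparable to $\eps^2+|\delta|^2$, and its time derivative is at most
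$K\eps$ times itself. Gronwall's inequality and (\ref{wide}) give
\begin{align}
\label{d}
 |\delta|\le Kd,\qquad d:=\sqrt{\eps^2+\Delta_{in}} .
\end{align}
For small $d$ the solution therefore stays in the tube and crosses the whole
interval.

Used directly, this bound would allow a phase error of order $d/\eps\ge1$.
Parity does better. We have
\begin{align*}
 \dot\delta=\cA\delta+\eps a+O(d^2),\qquad
 a=(Y\zeta)_e+j_e\,d\zeta_e/dJ,\qquad \Theta a=a .
\end{align*}
Thus $\Theta\cA^{-1}a=-\cA^{-1}a$, and the gradient at equilibrium of any
even function $g(J,\zeta)$ annihilates $\cA^{-1}a$. Consequently
\begin{align}
\label{even}
 g=g_e(J)+\frac{d}{dt}\bigl(g_\zeta\cA^{-1}\delta\bigr)+O(d^2).
\end{align}

Choose $t=0$ at $J=J_2$, and let $\bar J$ solve
$d\bar J/dt=-\eps j_e(\bar J)$, $\bar J(0)=J_2$. By Eq.~(\ref{even}) with
$g=j$, the quantity $\hat J=J+\eps j_\zeta\cA^{-1}\delta=J+O(d^2)$ obeys
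$d\hat J/dt=-\eps j_e(\hat J)+O(\eps d^2)$. Gronwall's inequality gives
$J-\bar J=O(d^2)$.

The orbital angle obeys $\dot\phi=\pa_JH+\eps\,\eta\cdot\pa_JN$. The last
term is odd, hence $O(\eps d)$. Equation (\ref{even}) with $g=\pa_JH$ yields
\begin{align}
\label{phidot}
 \dot\phi=\om(\bar J)+\frac{d}{dt}\,O(d)+O(d^2).
\end{align}
Over a time $K/\eps$ the last two terms contribute $O(d+d^2/\eps)$. This is
$O(d^2/\eps)$ because $d\ge\eps$.

\section{Gravitational waveforms}

\subsection{The general case}

The leading order radiation field is determined by
$\ddot{\mathcal I}^{22}=\sqrt{8\pi/5}\,(N_{11}-N_{22}-2iN_{12})$ and
$\ddot{\mathcal I}^{20}\propto N_{33}$, in inertial components. Equations
(\ref{je}), (\ref{wide}), (\ref{d}) and (\ref{phidot}) prove our main result.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (A1) and (A2). Fix $e_0<1$ and a band
$J_*<J_1<J_2$. There are positive constants $\eps_0,u_1,y_0,K$ such that, for
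$0<\eps\le\eps_0$, every solution of Eq.~(\ref{eom}) whose initial state
satisfies $0<u\le u_1$, $|y|\le y_0$ and (\ref{init}) passes through the
band. While $J_1\le\bar J(t)\le J_2$,}
\begin{align}
\label{main}
 \left|\phi(t)-\phi(0)-\frac{1}{32\eps}\int_{\bar J(t)}^{J_2}
 \frac{dJ}{\om^4\Q^2}\right|\le K\Bigl(\eps+\frac{\Delta_{in}}{\eps}\Bigr),
\end{align}
\begin{align}
 \ddot{\mathcal I}^{22}=-4\sqrt{\frac{8\pi}{5}}\;
 \om(\bar J)^2\Q(\bar J)\,e^{-2i\phi}\,[1+O(d)],\qquad
 \ddot{\mathcal I}^{20}=O(d).
\end{align}

\medskip
Here $\om$ and $\Q$ are the exact equilibrium values from
Eqs.~(\ref{F}) and (\ref{Q}). If the initial semi-latus rectum $u_{in}^{-2}$
is at least $\eps^{-2}$, then $\Delta_{in}\le\mu\eps^2$ and the phase error is
$O(c^{-5})$. All such binaries emit the same signal in the band to this
accuracy, up to a shift of time and phase.

\subsection{Specializing to $\C=\C'=0$}

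For irrotational stars we now evaluate the quadrature as a series. Define
\begin{align*}
 \omega_f^2=\frac{4W_0}{15I_0},\qquad \lambda=\frac{2I_0}{\omega_f^2},\qquad
 \beta=\frac{n}{3-n},\qquad \tau=\frac{M'}{\omega_f^2r^3},\qquad
 \varpi=\frac{4\om^2}{\omega_f^2}.
\end{align*}
Here $\omega_f$ is the $f$-mode frequency and $\lambda$ the tidal
deformability of the model.

\subsubsection*{Stellar contributions}

Write $x_{1,2}=\bar x+\alpha\pm\gamma$ and $x_3=\bar x-2\alpha$, and put
$s_2=3\alpha^2+\gamma^2$, $s_3=2\alpha(\gamma^2-\alpha^2)$. We count
$\alpha,\gamma,\tau,\varpi$ as first order. After elimination of the volume
(Appendix C), the contribution of one star to (\ref{F}) is a constant plus
$W_0f/15$, where through fifth order
\begin{align}
\label{f}
 f&=s_2-6\tau(\alpha+\gamma)-\tfrac{10}{7}s_3
   -\varpi\gamma^2\bigl(1-\alpha-\tfrac13\gamma^2-\tfrac23\beta s_2\bigr)
   -\tfrac56\beta s_2^2+c_5s_2s_3,
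\end{align}
with $c_5=\frac{20}{33}+\frac{10}{3}\beta$. The stationary point satisfies,
through fourth order,
\begin{align*}
 \alpha&=\tau+\tfrac{10}{21}(\gamma^2-3\alpha^2)-\tfrac16\varpi\gamma^2
   +\tfrac53\beta s_2\alpha-\tfrac23\beta\varpi\alpha\gamma^2
   -c_5\bigl[\alpha s_3+\tfrac13s_2(\gamma^2-3\alpha^2)\bigr],\\
 \gamma&=3\tau+\tfrac{20}{7}\alpha\gamma
   +\varpi\gamma\bigl(1-\alpha-\tfrac23\gamma^2\bigr)+\tfrac53\beta s_2\gamma
   -\tfrac23\beta\varpi\gamma(\gamma^2+s_2)-c_5\gamma(s_3+2\alpha s_2).
\end{align*}
We iterate from $\alpha=\tau$, $\gamma=3\tau$, and write
$\gamma=3\tau\Gamma$, $\alpha+\gamma=4\tau\Lambda$. The Taylor coefficients
of $\Gamma$ and $\Lambda$ are
\begin{align*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc}
 &\Gamma&\Lambda\\ \hline
 1&1&1\\
 \varpi,\ \varpi^2,\ \varpi^3&1&\frac34\\
 \tau&\frac{20}{7}&\frac{20}{7}\\
 \tau\varpi&\frac{33}{7}&\frac{297}{56}\\
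 \tau\varpi^2&\frac{46}{7}&\frac{207}{28}\\
 \tau^2&\frac{800}{49}+20\beta&\frac{800}{49}+20\beta\\
 \tau^2\varpi&\frac{2276}{49}+56\beta&\frac{4299}{98}+48\beta\\
 \tau^3&\frac{1045600}{11319}+\frac{3200}{21}\beta
       &\frac{1045600}{11319}+\frac{3200}{21}\beta
\end{array}
\end{align*}
The columns agree at $\varpi=0$. This is a check, because a static tide must
be symmetric about the line of centres. Since
$\pa_\tau f=-6(\alpha+\gamma)$, the stationary value is $f=-12\tau^2\psi$,
where $\psi$ is obtained from $\Lambda$ by dividing each term containing
$\tau^i$ by $1+i/2$. The star contributes $-\frac32\lambda M'^2\psi/r^6$ to
(\ref{F}), and $I_{11}-I_{22}=3\lambda M'\Gamma/r^3$.

\subsubsection*{Orbital contribution}

Let $r_0=\om^{-2/3}$ be the Kepler radius, and define for each star
\begin{align*}
 m=\frac{M'}{\M},\qquad \ell=\frac{\M}{M}\,\frac{G\lambda}{r_0^5},\qquad
 z=\frac{\om^2}{\omega_f^2}.
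\end{align*}
A relative correction proportional to $\om^{2i/3}$ is said to be of order
$i$pN. Thus $\ell$ is of order 5pN and $z$ of order 3pN. Stationarity in $r$
gives
\begin{align*}
 (r/r_0)^3=1+9\,(r_0/r)^5\sum m\ell\Lambda,\qquad
 \tau=mz\,(r_0/r)^3,\qquad \varpi=4z .
\end{align*}
The exact equilibrium equations are analytic in $\ell,\ell',z,z'$ and
nondegenerate at the origin. Our series therefore converge for small $\om$.

From now on $\Lambda,\Gamma,\psi$ are evaluated at $\tau=mz$. Put
$\Sigma_\Lambda=\sum m\ell\Lambda$ and $\Sigma_\Gamma=\sum\ell\Gamma$, and
let a hat denote insertion of $\tau\pa_\tau$ under the sum. Through second
order in $\ell,\ell'$, and dropping a constant from $F$,
\begin{align}
\label{Fexp}
 \frac{Fr_0}{\mu}&=-\frac32-\frac32\sum m\ell\psi+\frac{27}{2}\Sigma_\Lambda^2,\\
\label{Qexp}
 \frac{\Q}{\mu r_0^2}&=1+6\Sigma_\Lambda+3\Sigma_\Gamma
 -9\Sigma_\Lambda\bigl(11\Sigma_\Lambda+6\hat\Sigma_\Lambda
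 +3\Sigma_\Gamma+3\hat\Sigma_\Gamma\bigr).
\end{align}

\subsubsection*{The phase of the binary}

Because $J=-dF/d\om$, the frequency $\om(\bar J(t))$ obeys
$\dot\om=32\eps\om^5\Q^2/(d^2F/d\om^2)$. Let $\dot\om_0$ be the point-mass
value. To form $\dot\om_0/\dot\om$, multiply each $i$pN term of (\ref{Fexp})
by $(2i+2)(2i-1)/3$ and divide the sum by the square of (\ref{Qexp}). We find
\begin{align}
\label{chirp}
 \frac{\dot\om_0}{\dot\om}=1-\sum\ell\,(P_0+P_1z+P_2z^2+P_3z^3)
 +Z_{10}+Z_{13}+O(15\text{pN}).
\end{align}
If $\psi_i,\Lambda_i,\Gamma_i$ are the coefficients of $z^i$, then
$P_i=m(\nu_i\psi_i+12\Lambda_i)+6\Gamma_i$ with $\nu_i=54,135,252,405$.
Explicitly,
\begin{align}
\label{P}
 P_0&=6+66m,\qquad P_1=24+\tfrac{3207}{7}m+\tfrac{2040}{7}m^2,\nonumber\\
 P_2&=96+\tfrac{22968}{7}m+\tfrac{191910}{49}m^2+\tfrac{110400}{49}m^3
      +120\beta m^2(1+23m),\nonumber\\
 P_3&=384+\tfrac{144528}{7}m+\tfrac{1689096}{49}m^2
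      +\tfrac{144100067}{3773}m^3+\tfrac{60644800}{3773}m^4\nonumber\\
    &\quad+\beta m^2\bigl(1344+\tfrac{294688}{7}m+\tfrac{185600}{7}m^2\bigr).
\end{align}
With $L_i=\sum\ell m^i$ and $T_i=\sum\ell zm^i$, the terms quadratic in the
deformabilities are
\begin{align*}
 Z_{10}&=27\,(L_0^2+18L_0L_1+105L_1^2),\\
 Z_{13}&=\tfrac{108}{7}\bigl[L_0(14T_0+199T_1+130T_2)
         +L_1(126T_0+1885T_1+1620T_2)\bigr].
\end{align*}

The frequency domain phase $\Psi=2(\om t-\phi)$ of the limiting waveform
obeys $d^2\Psi/d\om^2=2/\dot\om$. Integration multiplies an $i$pN term by
$40/[(2i-5)(2i-8)]$. Up to a linear function of $\om$,
\begin{align}
\label{Psi}
 \Psi=\frac{3\M}{128\mu}\Bigl(\frac{G\M\om}{c^3}\Bigr)^{-5/3}
 \Bigl[1&-\sum\ell\Bigl(4P_0+\frac{5}{11}P_1z+\frac{20}{119}P_2z^2
 +\frac{2}{23}P_3z^3\Bigr)\nonumber\\
 &+\frac29Z_{10}+\frac{20}{189}Z_{13}+O(15\text{pN})\Bigr].
\end{align}

\section{Results and discussion}

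The first two orders of Eq.~(\ref{Psi}) are known and serve as checks. The
term $P_0$ is that of Flanagan and Hinderer \cite{FH}. The 8pN term splits as
\begin{align*}
 P_1=3(8+147m)+\tfrac{120}{7}m(1+17m).
\end{align*}
This agrees with Eq.~(29) of \cite{Val}, without its relativistic running
terms, when the dynamical and quadratic response coefficients take their
affine values $\lambda/\omega_f^2$ and $20\lambda/(7\omega_f^2)$. The term
$P_2$ rests on four-mode couplings, the order treated in \cite{Yu26,GP}. The
term $P_3$ lies beyond it, and the bound (\ref{main}) involves no truncation.

For equal masses Eq.~(\ref{P}) gives
\begin{align*}
 P_0=39,\qquad P_1\approx326,\qquad P_2\approx2997+375\beta,\qquad
 P_3\approx25104+7255\beta .
\end{align*}
A linear $f$-mode would give $39$, $244.5$, $1680$ and $10392$, so it misses
more than half of the 14pN term. For $n=1$ and $r_0=3R_0$ we have
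$z\approx0.048$. The 8pN, 11pN and 14pN terms of Eq.~(\ref{chirp}) are then
about 40\%, 19\% and 8\% of the leading tidal term. Imposing $a_1=a_2$, as in
the numerical part of \cite{Hansen}, would give $\Gamma=0$ and
$\Lambda=\frac14$ at lowest order and reduce $P_0$ from $39$ to $8.25$.

The influence of the polytropic index can now be read off. At fixed $M$ and
$R_0$ it is strong, as found in \cite{Hansen}, because
$G\lambda=\kappa_n^2(5-n)R_0^5/10$. Most of it, however, can be absorbed in
the radius. Eliminating $R_0$ gives
\begin{align*}
 \omega_f^2=\frac45\,\frac{GM}{(2G\lambda)^{3/5}}
 \left[\frac{\kappa_n}{(1-n/5)^2}\right]^{1/5}.
\end{align*}
With $\kappa_0=1$ and $\kappa_1=\frac53(1-6/\pi^2)$, the last factor changes
by only $0.4\%$ between $n=0$ and $n=1$. This is an instance of the known
universal relations \cite{Chan,Yu26}. At fixed $M$ and $\lambda$ an
appreciable dependence on $n$ first appears at 11pN, through $\beta$. Over
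the same range of $n$, and for equal masses, $P_2$ changes by 6\% and $P_3$
by 14\%.

Our results concern the model (\ref{V}), (\ref{eom}). It omits conservative
relativistic corrections, viscosity, higher stellar multipoles and the direct
quadrupole-quadrupole force, which contribute to the phase of real binaries
at orders below 14pN. The constants in the theorem have not been computed,
and they are not uniform as $J_1\to J_*$, so the plunge is not covered. For
identical stars (A2) fails. Section 3.3 still proves (\ref{main}) for them,
with $\Delta_{in}$ the excess energy on entering the band, provided that this
energy is small.

\begin{appendix}

\section{Every mode of $A$ radiates}

The operator $Aq\cdot\nabla$ is diagonalizable on quadratic forms. Hence
$|\eta_1q|^2=g_s+Aq\cdot\nabla\chi_s$ for some quadratic form $\chi_s$, where
$g_s$ is the time average of $|\eta_1e^{At}q|^2$. This average is the sum of
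$|\eta_1q_\omega|^2$ over the projections $q_\omega$ on the eigenspaces of
$A$. So $g_s$ is positive definite unless $\eta_1$ annihilates an
eigenvector.

Suppose that it does. By (A2) the mode belongs to a single star. Its
frequency $\omega$ is not zero and $\eta_1q=(i\omega)^3\STF(\delta I)$, so
$\delta I$ is a nonzero multiple of the identity. For $\C=0$ this contradicts
the definition of $q$.

For $\C\ne0$ the mode is axially symmetric, with
$\delta(a_1^2)=\delta(a_3^2)=\varsigma\ne0$. An isolated axially symmetric
star obeys \cite{Hansen}
\begin{align*}
 \frac{\ddot a_1}{a_1}=\om_s^2+\frac{\Pi}{a_1^2}-g_1,\qquad
 \frac{\ddot a_3}{a_3}=\frac{\Pi}{a_3^2}-g_3,\qquad
 g_i=\int_0^\infty\frac{g_0\,ds}{(a_i^2+s)(a_1^2+s)\sqrt{a_3^2+s}} .
\end{align*}
Here $g_0>0$ is a constant, $\Pi$ is the pressure term, and the angular
velocity $\om_s\ne0$ is proportional to $a_1^{-2}$. The perturbation only
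shifts the integration variable, so
$a_i^2\delta g_i=-g_0\varsigma/(a_1^2a_3)$ for both $i$. Multiply the two
linearized equations by $a_1^2$ and $a_3^2$ and subtract. The result is
$\Pi(a_3^{-2}-a_1^{-2})=2\om_s^2$. By the equilibrium conditions this is
equivalent to $g_3-g_1=\om_s^2$.

On the other hand, with $d\varrho=g_0(a_1^2+s)^{-2}(a_3^2+s)^{-3/2}ds$,
\begin{align*}
 g_3-g_1=(a_1^2-a_3^2)\int d\varrho,\qquad
 \om_s^2=g_1-\frac{a_3^2}{a_1^2}\,g_3
        =(a_1^2-a_3^2)\int\frac{s}{a_1^2}\,d\varrho .
\end{align*}
Thus $a_3<a_1$, and the mean of $s$ with respect to $d\varrho$ would have to
be $a_1^2$. For the weight $(a_1^2+s)^{-7/2}$ the mean is $2a_1^2/3$. Our
weight differs from that one by a decreasing factor, so its mean is smaller
still. This contradiction proves the claim.

\section{Keplerian fluxes}

The instantaneous quadrupole fluxes of a Kepler orbit \cite{Peters} are
\begin{align*}
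 |\eta|^2=\frac{8\mu^2}{3r^4}\bigl(12|\dot{\mathbf r}|^2-11\dot r^2\bigr),\qquad
 j=\frac{8\mu^2\dot\phi}{r}\Bigl(2|\dot{\mathbf r}|^2-3\dot r^2+\frac2r\Bigr).
\end{align*}
In our variables,
\begin{align*}
 |\eta_o|^2&=\tfrac83\mu^2(1+w_1)^4\bigl[12(1+w_1)^2+w_2^2\bigr],\\
 j_o&=8\mu^2(1+w_1)^3\bigl[2(1+w_1)^2+2(1+w_1)-w_2^2\bigr].
\end{align*}
For $e=|w|<1$ we have $w_2^2<1-w_1^2\le2(1+w_1)$, so $j_o>0$. The time
average over a circle $|w|=e$ has the weight $(1-e^2)^{3/2}(1+w_1)^{-2}$. It
gives
\begin{align*}
 \langle|\eta_o|^2-j_o\rangle=g_oe^2,\qquad
 g_o=32\mu^2(1-e^2)^{3/2}\Bigl(\frac{13}{6}+\frac{37}{96}e^2\Bigr)>0 .
\end{align*}
The function $\upsilon=(1+w_1)^{-2}(|\eta_o|^2-j_o-g_oe^2)$ therefore has zero
mean on every circle. Integration by parts shows that
$\chi_o(w)=\frac1{2\pi}\int_0^{2\pi}s\,\upsilon(e^{s\sK}w)\,ds$ solves
Eq.~(\ref{hom}). It is smooth in the open unit disc.

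\section{Expansion of the stellar energy}

Carlson's series \cite{DLMF} reads, through fifth order,
\begin{align*}
 R_F=\bar x^{-1/2}\Bigl(1+\frac{s_2}{10\bar x^2}-\frac{s_3}{14\bar x^3}
 +\frac{s_2^2}{24\bar x^4}-\frac{3s_2s_3}{44\bar x^5}\Bigr).
\end{align*}
Put $x_1x_2x_3=\bar x^3-s_2\bar x+s_3=e^{6\sigma}$. For $\sigma=0$ this gives
$\bar x=1+\frac13(s_2-s_3)+\frac19s_2s_3$ through fifth order. Inserting this
and restoring $\sigma$ by homogeneity, we obtain
\begin{align*}
 v=\frac n3e^{-3\sigma/n}-e^{-\sigma}+\frac{s_2}{15}e^{-5\sigma}
 -\frac{2s_3}{21}e^{-7\sigma}+\frac{4s_2s_3}{99}e^{-11\sigma}+\dots
\end{align*}
The quadratic part is $\sigma^2/(2\beta)+s_2/15$, which proves (A1) for
$\C=0$.

In units of $W_0/15$ the tidal and kinetic terms of (\ref{F}) are
$-6\tau(\alpha+\gamma)$ and $-\varpi\gamma^2/(\bar x+\alpha)$. At the
stationary point $\sigma$ is of second order, and
$(\bar x+\alpha)^{-1}=1-\alpha-\frac13\gamma^2-2\sigma+\dots$ Through fifth
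order the terms of $f$ containing $\sigma$ are
\begin{align*}
 \frac{15}{2\beta}\sigma^2-\sigma\,(5s_2-10s_3-2\varpi\gamma^2).
\end{align*}
Their stationary value is $-\frac{\beta}{30}(5s_2-10s_3-2\varpi\gamma^2)^2$,
and Eq.~(\ref{f}) follows.

\end{appendix}

\begin{thebibliography}{99}
\bibitem{CL} B. Carter and J.-P. Luminet, Astron. Astrophys. \textbf{121}, 97 (1983).
\bibitem{Koch} C. S. Kochanek, Astrophys. J. \textbf{398}, 234 (1992).
\bibitem{LRS} D. Lai, F. A. Rasio and S. L. Shapiro, Astrophys. J. \textbf{420}, 811 (1994).
\bibitem{LS} D. Lai and S. L. Shapiro, Astrophys. J. \textbf{443}, 705 (1995).
\bibitem{Hansen} D. Hansen, \emph{Dynamical evolution and leading order gravitational wave emission of Riemann-S binaries}, arXiv:gr-qc/0511033.
\bibitem{FH} \'E. \'E. Flanagan and T. Hinderer, Phys. Rev. D \textbf{77}, 021502 (2008).
\bibitem{Yu23} H. Yu, N. N. Weinberg, P. Arras, J. Kwon and T. Venumadhav, Mon. Not. R. Astron. Soc. \textbf{519}, 4325 (2023).
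\bibitem{PP} T. Pitre and E. Poisson, Phys. Rev. D \textbf{112}, 084017 (2025).
\bibitem{Val} A. Valletta, F. Crescimbeni, T. Katagiri, F. Pannarale and P. Pani, arXiv:2611.14628.
\bibitem{Yu26} H. Yu et al., \emph{Nonlinear hydrodynamics in spinning neutron stars: Theoretical universal relations and equilibrium solutions}, arXiv:2607.07943.
\bibitem{GP} G. Guo and Z. Pan, \emph{Nonlinear tides of binary neutron stars}, arXiv:2610.35602.
\bibitem{DGI} T. Damour, A. Gopakumar and B. R. Iyer, arXiv:gr-qc/0404128.
\bibitem{Cha} R. S. Chandramouli, N. Arredondo, L. J. Gomes Da Silva and N. Yunes, arXiv:2611.14627.
\bibitem{Henry} Q. Henry, arXiv:2601.01794.
\bibitem{Vil} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009).
\bibitem{HF} T. Hinderer and \'E. \'E. Flanagan, Phys. Rev. D \textbf{78}, 064028 (2008).
\bibitem{Dyson} F. J. Dyson, J. Math. Mech. \textbf{18}, 91 (1968).
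\bibitem{Sch} G. Sch\"afer, Lett. Nuovo Cimento \textbf{36}, 105 (1983); G. Sch\"afer and P. Jaranowski, arXiv:1805.07240.
\bibitem{Hansen2} D. Hansen, arXiv:gr-qc/0501071.
\bibitem{Miller} B. D. Miller, Astrophys. J. \textbf{187}, 609 (1974).
\bibitem{Chan} T. K. Chan, Y.-H. Sham, P. T. Leung and L.-M. Lin, arXiv:1408.3789.
\bibitem{Peters} P. C. Peters, Phys. Rev. \textbf{136}, B1224 (1964); W. Junker and G. Sch\"afer, Mon. Not. R. Astron. Soc. \textbf{254}, 146 (1992).
\bibitem{DLMF} B. C. Carlson, in \emph{NIST Digital Library of Mathematical Functions}, Eq.~19.36.1.
\end{thebibliography}

\end{document}
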